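# Dual edge multiplicities on the Young graph: a classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Jack–Plancherel measures, the $z$-measures and the Ewens–Pitman measures on infinite Young tableaux all come from edge multiplicities whose up and down operators satisfy the Heisenberg or the $\mathfrak{sl}(2)$ relation. We find all positive, translation invariant multiplicities with this property. In the Heisenberg case they are the Macdonald multiplicities and their limits at roots of unity. In the $\mathfrak{sl}(2)$ case only the Jack and Kingman graphs occur. No algebra of symmetric functions, product formula or analytic dependence on the boxes is assumed.

## §0. Introduction

Let $\varkappa$ and $\varkappa'$ be strictly positive functions on the edges $\mu\nearrow\lambda$ of the Young graph. They define operators on linear combinations of diagrams:
$$
\mathsf D\lambda=\sum_{\mu\nearrow\lambda}\varkappa(\mu,\lambda)\,\mu,\qquad
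\mathsf U\mu=\sum_{\lambda\searrow\mu}\varkappa'(\mu,\lambda)\,\lambda .
$$
Call $(\varkappa,\varkappa')$ a *dual pair* if there are constants $r,\sigma$ such that
$$
(\mathsf{DU}-\mathsf{UD})\lambda=(r+\sigma|\lambda|)\,\lambda\quad\text{for all }\lambda. \tag{0.1}
$$
For $\sigma=0$ this is the Heisenberg relation of Stanley [St] and Fomin [Fo]. For $\sigma\ne0$ it is the relation between Kerov's $\mathfrak{sl}(2)$ operators [Ok, Pe]. Every dual pair produces a $\varkappa$-central measure on infinite tableaux (see §5). The measures from which Olshanski and Regev [OR] obtain their identities arise in this way. Our aim is to find all the others.

We impose one condition. Suppose that two boxes $x,y$ can each be added to $\mu$, and put $\nu=\mu+x+y$. We call $\varkappa$ *homogeneous* if
$$
R(x,y)=\frac{\varkappa(\mu,\mu+y)\,\varkappa(\mu+y,\nu)}{\varkappa(\mu,\mu+x)\,\varkappa(\mu+x,\nu)} \tag{0.2}
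$$
depends only on the vector $x-y$. In other words, interchanging two consecutive entries multiplies the weight of a tableau by a factor that depends only on the relative position of the two boxes.

For example, let $b(a,l)$ be any positive function of $a,l\ge0$. Write $b_\lambda(s)$ for its value at the arm and leg lengths of a box $s\in\lambda$. For $\lambda=\mu+x$ put
$$
\varkappa_b(\mu,\lambda)=\prod_{s\text{ above }x}\frac{b_\lambda(s)}{b_\mu(s)},\qquad
\varkappa'_b(\mu,\lambda)=\prod_{s\text{ left of }x}\frac{b_\mu(s)}{b_\lambda(s)}, \tag{0.3}
$$
where the products run over the column and the row of $x$. Every $\varkappa_b$ is homogeneous.

We regard a pair as *equivalent* to $\big(\varkappa\, h(\lambda)/h(\mu),\ C\varkappa'\,h(\mu)/h(\lambda)\big)$ for any positive function $h$ and constant $C>0$. Our results are the following.

**Theorem 0.1.** *Up to equivalence, the homogeneous dual pairs with $\sigma=0$ are exactly the pairs (0.3) in which*
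$$
b(a,l)=\frac{1-q^at^{l+1}}{1-q^{a+1}t^l},\qquad -1<q,t<1, \tag{0.4}
$$
*or, for some integer $N\ge1$ and some $\theta>0$,*
$$
b(a,l)=\begin{cases}\dfrac{a+\theta(l+1)}{a+1+\theta l}&\text{if } N\mid a+l+1,\\[2mm] 1&\text{otherwise.}\end{cases} \tag{0.5}
$$

See §3. Formula (0.4) gives the Macdonald graph. Formula (0.5) with $N=1$ gives the Jack graph, and we denote this pair by $(\varkappa_\theta,\varkappa'_\theta)$. For $N\ge2$ it corresponds to Uglov's degeneration of the Macdonald polynomials [U].

**Theorem 0.2.** *Up to equivalence and transposition of diagrams, the homogeneous dual pairs with $\sigma\ne0$ are exactly the following. Here $(i,j)$ is the box $\lambda\setminus\mu$.*

*(i) The Jack graph, with*
$$
\varkappa=\varkappa_\theta,\qquad \varkappa'=\varkappa'_\theta\cdot Q\big(j-1-\theta(i-1)\big),
$$
*where $\theta>0$ and $Q$ is a polynomial of degree two that makes $\varkappa'$ positive.*

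*(ii) The Kingman graph, with*
$$
\varkappa=m_j(\lambda),\qquad
\varkappa'=\begin{cases}r+\alpha(i-1),&j=1,\\ j(j-1-\alpha)\,m_{j-1}(\mu),&j\ge2,\end{cases}
$$
*where $r>0$, $0\le\alpha<1$, and $m_j$ counts the rows of length $j$.*

See §4. The measures in (i) are the $z$-measures [Ke2, BO]. Those in (ii) are Ewens–Pitman measures [Pi]. It follows that the Jack and Kingman graphs are the only homogeneous ones on which (0.1) yields more than one measure (Corollary 5.1.1).

The closest earlier work is that of Petrov [Pe]. He determined all Kerov operators on several given graphs, including those of Jack and Kingman, and he discussed the Heisenberg relation on the Macdonald graph. Before that, Rozhkovskaya [Ro] characterized the $z$-measures on the ordinary Young graph. In these results $\varkappa$ is fixed in advance. Here $\varkappa$ is itself unknown. Kerov [Ke1] studied a related rigidity question for orthogonal bases of symmetric functions, where the algebra is part of the data. Thus the examples in our lists come from known constructions, and the new assertion is that the lists are complete. We do not know whether homogeneity can be dropped.

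The proof has two steps. In §1 we show that a homogeneous dual pair is determined by its weights along the first row. In §§2–4 we find these weights by solving the equations attached to diagrams with two rows.

## §1. The general formalism

### 1.1. Weights

Put $w(\mu,x)=\varkappa(\mu,\mu+x)\varkappa'(\mu,\mu+x)$. The diagonal entries of (0.1) say that
$$
\sum_{x\text{ addable}}w(\lambda,x)-\sum_{x\text{ removable}}w(\lambda-x,x)=r+\sigma|\lambda|. \tag{1.1.1}
$$
The other entries say that $\varkappa'(\mu+y,\nu)\varkappa(\mu+x,\nu)=\varkappa(\mu,\mu+y)\varkappa'(\mu,\mu+x)$, which is equivalent to
$$
w(\mu+y,x)=R(x,y)\,w(\mu,x). \tag{1.1.2}
$$
So $w$ determines the ratios (0.2). Any two standard tableaux of one shape are connected by interchanges of consecutive entries, so these ratios determine $\varkappa$ up to a factor $h(\lambda)/h(\mu)$. Hence two dual pairs are equivalent exactly when their weights $w$ are proportional.

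### 1.2. Solutions

Assume homogeneity. For $x=(i,j)$ and $y=(i+l,j-a)$ with $a,l\ge1$, write $R(x,y)=R(a,l)$. Then $R(y,x)=1/R(a,l)$. Put $R(x,y)=1$ if the boxes are comparable. By (1.1.2),
$$
w(\mu,x)=f(x)\prod_{y\in\mu}R(x,y) \tag{1.2.1}
$$
for a function $f$ of the box.

A *solution* will mean a real function $f$ and a positive function $R(a,l)$ such that (1.2.1) satisfies (1.1.1). It is *positive* if $f>0$. Our problem is to list the positive solutions. We write
$$
u_k=f(1,k),\qquad v_k=f(k,1),\qquad v=v_2,
$$
so that $u_1=v_1=r$. Transposition acts on solutions by $f(i,j)\mapsto f(j,i)$ and $R(a,l)\mapsto1/R(l,a)$.

### 1.3. Existence

The pair (0.3) satisfies (1.1.2) for every $b$. Its data are
$$
R(a,l)=\frac{b(a-1,l)\,b(a,l-1)}{b(a-1,l-1)\,b(a,l)},\qquad
f(i,j)=\frac{b(0,i-1)}{b(j-1,0)}. \tag{1.3.1}
$$
Transposition replaces $b(a,l)$ by $1/b(l,a)$. In (0.5) this changes $\theta$ to $1/\theta$.

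For (0.4), the Pieri rules [Ma, VI (6.24)] give
$$
p_1P_\mu=\sum_\lambda\varkappa_b(\mu,\lambda)P_\lambda,\qquad
\frac{\partial P_\lambda}{\partial p_1}=\sum_\mu\varkappa'_b(\mu,\lambda)P_\mu ,
$$
where $P_\lambda$ are the Macdonald functions and $p_1$ is the first power sum. Since $[\partial/\partial p_1,p_1]=1$, relation (0.1) holds with $r=1$ and $\sigma=0$. It is an identity of rational functions of $q,t$. We obtain it for (0.5) by taking $q=e^{2\pi i/N-\varepsilon}$, $t=e^{2\pi i/N-\theta\varepsilon}$ and letting $\varepsilon\to0$.

Let $w_\theta=\varkappa_\theta\varkappa'_\theta$ and $c(i,j)=j-1-\theta(i-1)$. The next lemma is known (see [Pe]). We include a proof by Kerov's method of partial fractions [Ke2].

**Lemma 1.3.1.** *For every real polynomial $Q(z)=Q_0+Q_1z+Q_2z^2$, the weights $w_\theta(\mu,x)Q(c(x))$ form a solution with $r=Q_0$ and $\sigma=2\theta Q_2$.*

*Proof.* By continuity we may assume $\varepsilon=1-\theta\ne0$. Put
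$$
\psi_\lambda(z)=\prod_{x\text{ addable}}\frac{z-c(x)+\varepsilon}{z-c(x)}\prod_{x\text{ removable}}\frac{z-c(x)-\varepsilon}{z-c(x)} .
$$
Adding a box $x$ multiplies $\psi_\lambda$ by $\rho(z-c(x))$, where
$$
\rho(z)=\frac{(z+1)(z-\theta)(z-\varepsilon)}{(z-1)(z+\theta)(z+\varepsilon)}=1+\frac{2\theta\varepsilon}{z^3}+O(z^{-4}).
$$
Hence $\psi_\lambda=1+\varepsilon z^{-1}+2\theta\varepsilon|\lambda|z^{-3}+O(z^{-4})$.

The products (0.3) telescope over groups of equal rows and of equal columns. This shows that the residue of $\psi_\lambda$ at an addable box is $\varepsilon w_\theta(\lambda,x)$. Since $\rho(0)=-1$, the residue at a removable box is $-\varepsilon w_\theta(\lambda-x,x)$. Now sum the residues of $Q\psi_\lambda$. ∎

Replacing $Q$ by $Q_0+(Q_1z+Q_2z^2)/\theta$ and letting $\theta\to0$, we get solutions with $\sigma=2Q_2$ and
$$
\begin{gathered}
R(1,l)=\frac{l+1}{l},\qquad R(a,l)=1\quad(a\ge2),\\
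f(i,1)=i\big(Q_0-Q_1(i-1)\big),\qquad f(i,j)=ij\big(Q_1+Q_2(j-1)\big)\quad(j\ge2).
\end{gathered}
$$
They are positive exactly when $Q_0>0$ and $Q_1\le0<Q_1+Q_2$. With $Q_2=1$ and $Q_1=-\alpha$ they are the weights in Theorem 0.2(ii).

Thus all pairs listed in §0 are dual. For each $\theta\ge0$ we have also obtained a three-dimensional linear space of solutions, which we call the *$\theta$-family*. The numbers $r,\sigma,v$ are linear coordinates on it. Indeed, $v=2Q(-\theta)/(1+\theta)$ if $\theta>0$, and $v=2(Q_0-Q_1)$ if $\theta=0$.

### 1.4. The first row determines the solution

Assign *order* $k$ to $u_k$ and $v_k$, order $a+l+1$ to $R(a,l)$, and order $i+j$ to $f(i,j)$ for $i,j\ge2$.

**Theorem 1.4.1.** *Consider two solutions with the same $r,\sigma$, at least one of them positive. If they have the same $u_1,\dots,u_h$, then all their data of order at most $h$ agree.*

*Proof.* We use induction on $h$, the case $h=1$ being clear. For $i,j\ge1$ with $i+j=h$ put
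$$
X_i=u_{j+1}R(j,1)\cdots R(j,i-1),\qquad
Y_i=\frac{v_{i+1}}{R(1,i)\cdots R(j-1,i)} .
$$
Sum (1.1.1) over the diagrams with exactly $i$ rows and $j$ columns. Edges joining two such diagrams cancel. The remaining edges add $(1,j+1)$ or $(i+1,1)$, or remove $(1,j)$ or $(i,1)$. By (1.2.1) the sum takes the form
$$
c_iX_i+c'_iY_i=d_i, \tag{1.4.1}
$$
where $c_i,c'_i>0$ and $d_i$ depend only on $r,\sigma$ and data of order less than $h$.

We know $X_1=u_h$, and (1.4.1) determines $Y_i$ from $X_i$. If $j\ge2$, then $v_{i+1}$ is known and positive. So $Y_i$ determines $R(j-1,i)$, which in turn determines $X_{i+1}$. The chain ends with $Y_{h-1}=v_h$. Finally, for $i,j\ge2$, equation (1.1.1) for the $i\times j$ rectangle determines $f(i,j)$. ∎

## §2. Diagrams with two rows

### 2.1. The basic equation

Fix a solution. Put $G_{-1}=0$, $G_0=1$, and
$$
G_d=\frac1{R(1,1)\cdots R(d,1)},\quad s_j=\sum_{d=0}^{j-1}G_d,\quad
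\tau_j=\frac{j(j+1)}{s_j},\quad T_n=\sum_{j=1}^n\tau_j .
$$
We abbreviate $g=G_1$. From now on we also write
$$
p_j=u_{j+1},\quad A_j=\frac{p_j}{G_j},\quad F_k=f(2,k+1),\quad H_j=\frac{v_3}{R(1,2)\cdots R(j-1,2)},
$$
with $F_{-1}=0$. Note that $F_0=v$.

The weights of adding a box to the diagram with rows $j\ge k\ge0$, in rows 1, 2 and 3, are $A_jG_{j-k}$, $F_kG_{j-k-1}$ and $H_jG_{k-1}$. So (1.1.1) reads
$$
(A_j-F_{k-1})G_{j-k}-(A_{j-1}-F_k)G_{j-k-1}+H_jG_{k-1}=r+\sigma(j+k). \tag{2.1.1}
$$
Taking $k=0$ and summing over $j$, we find
$$
p_j=(j+1)(r+\sigma j/2)-vs_j. \tag{2.1.2}
$$
For the weights $w_\theta$ we have $p_j=(j+1)\theta/(j+\theta)$. Since $\tau_j$ depends only on $R$, it follows that
$$
\tau_j=\frac{2(j+\theta)}{1+\theta}\quad\text{throughout the $\theta$-family}. \tag{2.1.3}
$$

Next sum (2.1.1) over $0\le k\le j$. The terms with $F$ cancel, and subtracting (2.1.2) gives
$$
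H_j=v-A_j+A_{j-1}+\sigma\tau_j. \tag{2.1.4}
$$

Now let $m,d\ge0$ and $n=m+d+1$. Take $k=m+1$, sum (2.1.1) over $k\le j\le n$, and use (2.1.2) and (2.1.4). With $K_m=v(m+1)-F_m$, the result is
$$
\Omega(m,d)+K_ms_{d+1}-K_{m+1}s_d+\sigma\big[(T_n-T_m)G_m-2(m+1)(d+1)\big]=0,
$$
where
$$
\Omega(m,d)=A_n(G_d-G_m)+v\big[(d+1)G_m-(m+1)G_d\big]+p_m-p_d .
$$
The function $\Omega$ is antisymmetric. Adding the equations for $(0,d)$ and $(d,0)$ therefore gives
$$
K_d=Ks_d+\sigma L_d,\qquad K=K_1,\qquad L_d=4(d+1)-T_{d+1}-\tau_{d+1}G_d .
$$
In particular $L_0=L_1=0$ and $L_2=g\tau_3-\tau_2-2$. Substituting back, we obtain the basic equation
$$
\Omega(m,d)+K(s_mG_d-s_dG_m)+\sigma B(m,d)=0, \tag{$E_{m,d}$}
$$
in which
$$
B(m,d)=L_ms_{d+1}-L_{m+1}s_d+(T_n-T_m)G_m-2(m+1)(d+1).
$$

Put $Z_d=A_{d+1}(G_d-1)$. By $(E_{0,d})$ and the definition of $A_{d+1}$,
$$
Z_d=p_d-r+v(G_d-d-1)+Ks_d+\sigma(2d+2-T_{d+1}), \tag{2.1.5}
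$$
$$
G_{d+1}Z_d=(G_d-1)\,p_{d+1}. \tag{2.1.6}
$$
For $d=1$ these two equations express $K$ through $g,G_2,r,\sigma,v$.

### 2.2. Two conditions

From here on the solution under study is positive. Put
$$
J=G_2(5-g)-(1+g)^2.
$$
Since $\tau_1=2$, $\tau_2=6/(1+g)$ and $\tau_3=12/(1+g+G_2)$, the condition $J=0$ means that $\tau_1,\tau_2,\tau_3$ form an arithmetic progression. The second condition is
$$
\sigma=0\quad\text{and}\quad rK=v^2. \tag{M}
$$

**Lemma 2.2.1.** *Each of the conditions $J=0$ and (M) is invariant under transposition.*

*Proof.* If $\sigma=0$ then $u_2+v_2=2r$, so (M) says that $rf(2,2)=u_2v_2$. This is symmetric.

Mark the transposed quantities by a star, so that $g^*=1/g$. Put $W=u_3g/G_2$ and $W^*=v_3g^*/G_2^*$. Equations (1.1.1) for the five nonempty diagrams inside the $2\times2$ square are
$$
\begin{gathered}
u_2+v_2-r=r+\sigma,\qquad u_3+gv_2-u_2=r+2\sigma,\qquad v_3+g^*u_2-v_2=r+2\sigma,\\
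W+W^*+f(2,2)-g^*u_2-gv_2=r+3\sigma,\qquad g^*W+gW^*-f(2,2)=r+4\sigma .
\end{gathered}
$$
Their sum is $u_3+v_3+(1+g^*)W+(1+g)W^*=6(r+2\sigma)$. The second and third equations give $r+2\sigma=u_3/(1+g)+v_3/(1+g^*)$. Therefore
$$
\frac{u_3J}{G_2(1+g)}+\frac{v_3J^*}{G_2^*(1+g^*)}=0 . \qquad∎
$$

By (1.3.1), all solutions in Theorem 0.1 satisfy (M).

### 2.3. The case $J=0$

**Theorem 2.3.1.** *Suppose that $J=0$ and that (M) fails. Then the solution or its transpose lies in the $\theta$-family for some $\theta\in[0,1]$.*

*Proof.* Put
$$
\gamma=\tau_2-2=\frac{4-2g}{1+g},\qquad \tau^0_j=2+\gamma(j-1).
$$
We show below that
$$
\tau_j=\tau_j^0\quad\text{for all } j. \tag{2.3.1}
$$
Granting this, positivity of $\tau_j$ gives $g\le2$. By Lemma 2.2.1 the same applies to the transpose, so $g\ge1/2$. After a transposition we may assume $g\le1$. Then $\theta=2/\gamma-1$ lies in $[0,1]$. By (2.1.2) and (2.1.3), the member of the $\theta$-family with the same $r,\sigma,v$ has the same $u_k$ for all $k$. Theorem 1.4.1 then completes the proof.

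*Proof of (2.3.1) for $\gamma\ne1$.* Suppose it holds for $j\le d+1$, where $d\ge2$. Then
$$
G_d-1=\frac{d(1-\gamma)(\tau_d+2)}{\tau_d\tau_{d+1}}\ne0,
$$
so $Z_d\ne0$. Rewrite (2.1.6) as
$$
(d+2)(d+3)Z_d=\tau_{d+2}\big[s_{d+1}Z_d+(G_d-1)p_{d+1}\big]. \tag{2.3.2}
$$
The bracket is thus nonzero. By (2.1.2), (2.1.5) and the induction hypothesis, $Z_d$ and the bracket are given by universal expressions. These are linear in $r,\sigma,v$, rational in $\gamma$, and regular at our value of $\gamma$.

The $\theta$-families show that these expressions satisfy (2.3.2), with $\tau^0_{d+2}$ in place of $\tau_{d+2}$, for all $0<\gamma<2$ and all $r,\sigma,v$. Hence they satisfy it identically, and $\tau_{d+2}=\tau^0_{d+2}$.

*Proof of (2.3.1) for $\gamma=1$.* Here $G_1=G_2=1$, and we must show that all $G_d=1$. Suppose that $e\ge3$ is the first index with $G_e\ne1$.

In $(E_{1,e-1})$ the coefficient of $A_{e+1}$ vanishes, and $G_e$ enters only through the term $\sigma\tau_{e+1}$. Compare with the member of the $1$-family having the same $r,\sigma,v$, and hence the same $K$. This gives $\sigma\tau_{e+1}=\sigma(e+2)$, so $\sigma=0$.

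Normalize $r=1$. From $Z_1=0$ we get $K=2v-1$, and $v\neq1$ because (M) fails. Equation $(E_{0,e})$ gives $A_{e+1}=v$, which by (2.1.2) means
$$
vs_{e+2}=e+2.
$$
Equation $(E_{1,e})$ gives $A_{e+2}=1$. Then $(E_{0,e+1})$ becomes
$$
(1-v)(s_{e+2}-e-2)=0 .
$$
These two relations force $v=1$, a contradiction. ∎

## §3. The Heisenberg case

In this section $\sigma=0$ and $r=1$.

### 3.1. Condition (M)

**Proposition 3.1.1.** *We have $K=v^2$.*

*Proof.* Suppose first that $J=0$ and $K\ne v^2$. By Theorem 2.3.1 the solution or its transpose lies in a $\theta$-family, with $Q_2=0$. Positivity excludes $\theta=0$. For $\theta>0$ it forces $Q$ to be constant, because $c(x)$ is unbounded in both directions. But then (M) holds, a contradiction.

Now let $J\ne0$. Put
$$
\alpha=G_1-1,\quad\beta=G_2-1,\quad\omega=\alpha+\beta,\quad\xi=1-v,\quad\eta=1-2v+K .
$$
Then $J=4\beta-5\alpha-\alpha\beta-\alpha^2$ and $v^2-K=\xi^2-\eta$. Equations (2.1.5) and (2.1.6) for $d=1,2$ give
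$$
\begin{aligned}
\Phi&:=\alpha\omega-\alpha(3+\omega)\xi+(1+\beta)\eta=0,\\
Z_2&=\beta-\omega\xi+(2+\alpha)\eta,\\
C_0&:=-\beta\omega+(\omega+3\beta+\beta\omega)\xi-(2+\alpha)\eta=(G_3-1)Z_2 .
\end{aligned}
$$
Equations $(E_{0,3})$ and $(E_{1,2})$ give
$$
\begin{aligned}
C_1&:=-\omega\xi+(3+\omega)\eta=(A_4-v)(G_3-1),\\
C_2&:=\alpha^2+(\beta-3\alpha-2\alpha^2)\xi+(1+3\alpha+\alpha^2-\beta)\eta=(A_4-v)(\beta-\alpha).
\end{aligned}
$$
Hence
$$
(\beta-\alpha)C_1=(G_3-1)C_2, \tag{3.1.1}
$$
and so $(\beta-\alpha)C_1Z_2=C_0C_2$. On the other hand, expanding in $\xi$ and $\eta$ verifies the polynomial identity
$$
(\beta-\alpha)C_1Z_2-C_0C_2=\Phi\,\Psi-\beta J(\xi^2-\eta),
$$
where $\Psi=\alpha\beta-(\alpha+2\beta+2\alpha\beta)\xi+(2+\alpha)(1+\beta)\eta$. Therefore $\beta(v^2-K)=0$.

It remains to exclude $\beta=0$. In that case $\alpha\ne0$, since $J\neq0$, and $Z_2=A_3\beta=0$. Also $C_2-\alpha C_1=\Phi=0$, so (3.1.1) becomes $G_3C_2=0$. Thus $C_1=C_2=0$. Then $\eta=C_1-Z_2=0$, and $Z_2=0$ gives $\xi=0$. But now $\Phi=\alpha^2\ne0$. ∎

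### 3.2. An addition formula

Put $\zeta_k=1/u_k-1$. Then $\zeta_1=0$ and $\zeta_k>-1$.

**Lemma 3.2.1.** *For all $i,j\ge1$,*
$$
\zeta_i\zeta_j=\zeta_{i+j}\,(\zeta_i+\zeta_j-\zeta_{i+j-1}). \tag{3.2.1}
$$

*Proof.* Put $u_0=p_{-1}=0$. By (2.1.2), $vs_m=m+1-p_m$ and $vG_m=1+p_m-p_{m+1}$. Since $K=v^2$, equation $(E_{m,d})$ turns into
$$
A_{m+d+1}(G_d-G_m)=p_{m+1}p_d-p_mp_{d+1}.
$$
This also holds for $m=-1$. It says that, for each $h\ge2$, the quantity
$$
u_iu_{h-i}-\frac{A_{h-2}}v\,(u_i+u_{h-i})
$$
does not depend on $i=0,\dots,h$. Comparing with $i=0$, we see that $(u_i+u_j-u_h)/(u_iu_j)$ is the same for all $i,j\ge1$ with $i+j=h$. The same is then true of $(\zeta_i-\zeta_h)(\zeta_j-\zeta_h)$. Equating it to its value at $i=1$ gives (3.2.1). ∎

### 3.3. Proof of Theorem 0.1

By Theorem 1.4.1, it suffices to find a listed pair with the same sequence $\zeta_k$. Write $[k]=1+q+\dots+q^{k-1}$. By (1.3.1), the listed pairs have
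$$
\zeta_k=\begin{cases}
\zeta_2\,[2][k-1]/[k]&\text{for (0.4), and for the Jack graph with }q=1,\\
(\theta-1)/k\ \text{ if }N\mid k,\ \text{ and }0\text{ otherwise}&\text{for (0.5) with }N\ge2 .
\end{cases}
$$
If all $\zeta_k$ vanish, take $\theta=1$. Otherwise there are two cases.

*Case 1: $\zeta_2\zeta_3\ne0$.* The equation $\zeta_3[3]=\zeta_2[2]^2$ for $q$ is real and palindromic. So it has a root in $[-1,1]$ or on the unit circle. At this root $[2]$ and $[3]$ are nonzero.

We claim that $[k]\ne0$ and $\zeta_k=\zeta_2[2][k-1]/[k]$ for all $k$. This is true for $k\le3$. For the induction step, use (3.2.1) with $i=2$, $j=k-2$, together with the identity
$$
\frac1{[2]}+\frac{[k-3]}{[k-2]}-\frac{[k-2]}{[k-1]}=\frac{[k-3][k]}{[2][k-2][k-1]} .
$$
We obtain $\zeta_k[k]=\zeta_2[2][k-1]\ne0$, as claimed.

If $q=e^{2i\psi}$ were not real, it could not be a root of unity, because $[k]\neq0$ for all $k$. Then
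$$
\zeta_k=2\zeta_2\cos\psi\,(\cos\psi-\sin\psi\cot k\psi)
$$
would be unbounded below, contrary to $\zeta_k>-1$. Hence $-1<q\le1$.

Since $u_2+v=2$, we have $0<u_2<2$. If $q<1$, there is therefore a $t\in(-1,1)$ with $u_2=(1+q)(1-t)/(1-qt)$, and we obtain (0.4). If $q=1$, there is a $\theta>0$ with $u_2=2\theta/(1+\theta)$, and we obtain the Jack graph.

*Case 2: $\zeta_2\zeta_3=0$.* Let $N\ge2$ be the first index with $\zeta_N\ne0$. Then $\zeta_{N+1}=0$. For $N=2$ this is the hypothesis, and for $N\ge3$ it is (3.2.1) with $i=2$, $j=N-1$.

For $k\ge N+2$ apply (3.2.1) with $i=N$, $j=k-N$, and use induction. If $N\nmid k$, then $\zeta_j=0$ and $\zeta_{k-1}\ne\zeta_N$, so $\zeta_k=0$. If $N\mid k$, then $\zeta_{k-1}=0$, and we get $\zeta_k=N\zeta_N/k$. This is the required sequence, with $\theta=1+N\zeta_N$.

We must still check that $\theta>0$. By Theorem 1.4.1 all data of order less than $N$ equal $1$, as they do for the solution $w\equiv1$. For $h=N$ the chain in the proof of that theorem becomes
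$$
X_i+Y_i=2,\qquad X_{i+1}=1/Y_i .
$$
Put $n_i=N+i(\theta-1)$. Then $X_1=u_N=n_0/n_1$, so $n_1>0$. Inductively $Y_i=n_{i+1}/n_i$ for $1\le i<N$. All $Y_i$ are positive, so $n_N=N\theta>0$. ∎

## §4. The $\mathfrak{sl}(2)$ case

Let $\sigma\ne0$. By (2.1.2), positivity forces $\sigma>0$.

### 4.1. Reduction

**Proposition 4.1.1.** *If $\sigma>0$ and $g\le1$, then $J=0$.*

This implies Theorem 0.2. Indeed, a transposition makes $g\le1$. Condition (M) fails, so Theorem 2.3.1 places the solution or its transpose in a $\theta$-family, with $Q_2\neq0$. The positive members of these families are those listed in the theorem.

To prove the proposition we derive a recurrence for $\tau_d$ from the symmetric part of the basic equation. We then substitute its asymptotics into the full equation.

### 4.2. Asymptotics of $\tau_d$

For $d\ge1$ put
$$
y_d=\frac{\tau_d}{d}=\frac{d+1}{s_d},\qquad \delta_d=\tau_{d+1}-\tau_d,
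$$
so that
$$
(d+1)(y_{d+1}-y_d)=\delta_d-y_d. \tag{4.2.1}
$$

Adding $(E_{1,d})$ and $(E_{d,1})$ gives $B(1,d)+B(d,1)=0$, that is,
$$
-L_2s_d+g(T_{d+2}-2)+(1+g)L_d-L_{d+1}+(\tau_{d+1}+\tau_{d+2})G_d=8(d+1).
$$
Insert the definitions of $L_d$ and $L_{d+1}$, and use $\tau_js_j=j(j+1)$ for $j=d,d+1,d+2$. The sums $T$ cancel, and what remains is
$$
s_d\big[\tau_{d+2}-g\tau_{d+1}-(1-g)\tau_d+L_2\big]=(1+g)\tau_{d+2}-(4-2g)d-6 .
$$
Equivalently,
$$
\delta_{d+1}+(1-g)\delta_d=-L_2+y_d\,\frac{(1+g)(d+2)y_{d+2}-(4-2g)d-6}{d+1}. \tag{4.2.2}
$$

**Lemma 4.2.1.** *Let $\sigma>0$ and $g\le1$. Then $y_d$ tends to a limit $y>0$, and*
$$
L_2=(1+g)y^2-3(2-g)y. \tag{4.2.3}
$$
*Moreover, $G_d\to1/y$ and $G_{d+1}-G_d=o(1/d)$.*

*Proof.* *Boundedness.* Since $s_d$ increases, each of $\delta_d$, $y_{d+1}$ and $y_{d+2}$ is at most $2y_d$. So the left side of (4.2.2) is at most $6y_d$. The right side is at least $-|L_2|+y_d(y_{d+2}-6)$. Hence $y_d(y_{d+2}-12)\le|L_2|$. As $y_d\ge y_{d+2}/2$, the sequence $y_d$ is bounded.

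Since $0\le1-g<1$, equation (4.2.2) now shows that $\delta_d$ is bounded. By (4.2.1), $y_{d+1}-y_d=O(1/d)$.

*Convergence.* The right side of (4.2.2) equals $(2-g)P(y_d)+O(1/d)$, where
$$
P(z)=\frac{(1+g)z^2-(4-2g)z-L_2}{2-g}.
$$
So $e_d=\delta_d-P(y_d)$ satisfies $e_{d+1}=-(1-g)e_d+O(1/d)$, and therefore tends to zero. Thus
$$
(d+1)(y_{d+1}-y_d)=P(y_d)-y_d+o(1).
$$
For large $d$, the sequence $y_d$ can cross a point $z$ with $P(z)\ne z$ in one direction only. All but at most two points are of this kind, so $y_d$ converges to some $y\ge0$. Because $\sum1/d$ diverges, $P(y)=y$, which is (4.2.3). Consequently $\delta_d\to y$ and $y_{d+1}-y_d=o(1/d)$.

*The limit is positive.* From $p_d>0$ and (2.1.2) we get $\tau_d>vd/(r+\sigma d/2)\ge c$ for some $c>0$. If $y=0$ then $L_2=0$. Since $4-2g\ge2$, the right side of (4.2.2) is then at most $-y_d\le-c/d$ for large $d$. Summing gives $\tau_{d+1}+(1-g)\tau_d\to-\infty$, which is impossible.

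*The differences.* The right side of (4.2.2) is a polynomial in $y_d$, $y_{d+2}$ and $1/(d+1)$, so its increments are $o(1/d)$. Taking differences in (4.2.2) and using $0\le1-g<1$ again, we get $\delta_{d+1}-\delta_d=o(1/d)$. The assertions about $G_d$ now follow from
$$
G_d=s_{d+1}-s_d=\frac{2y_d-\delta_d}{y_dy_{d+1}} . \qquad∎
$$

### 4.3. Proof of Proposition 4.1.1

Let $m\in\{0,1\}$, $n=m+d+1$ and $d\to\infty$. By Lemma 4.2.1 and (2.1.2) we have $A_n=O(d^2)$, and hence
$$
A_nG_d=p_n+o(d)=p_d+\sigma(m+1)d+o(d). \tag{4.3.1}
$$
It follows that $A_{d+2}-A_{d+1}=\sigma yd+o(d)=\sigma\tau_{d+2}+o(d)$. So the two quantities
$$
V_m=\sigma T_n-A_n+vd-Ks_d\qquad(m=0,1)
$$
differ by $o(d)$. By (4.3.1), equation $(E_{m,d})$ becomes
$$
G_mV_m=\sigma L_{m+1}s_d+\sigma(m+1)d+o(d).
$$
For $m=0$ this gives $V_0=\sigma d+o(d)$. For $m=1$, since $s_d=d/y+o(d)$, it then gives
$$
L_2=-(2-g)y .
$$
Comparing with (4.2.3), we find $y=(4-2g)/(1+g)=\tau_2-2$. Finally,
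$$
g\tau_3=L_2+\tau_2+2=4-(1-g)y=g(2+2y).
$$
Thus $\tau_1,\tau_2,\tau_3$ equal $2,\ 2+y,\ 2+2y$, and $J=0$. This proves the proposition, and with it Theorem 0.2. ∎

## §5. Measures and identities

### 5.1. Families of measures

Let $\dim_\varkappa\lambda$ be the sum, over all paths from $\varnothing$ to $\lambda$, of the product of the multiplicities $\varkappa$ along the path. Relation (0.1) implies $\mathsf D\mathsf U^{n+1}\varnothing=(n+1)(r+\sigma n/2)\mathsf U^n\varnothing$. Hence
$$
\varphi(\lambda)=\frac{\dim_{\varkappa'}\lambda}{n!\prod_{k=0}^{n-1}(r+\sigma k/2)},\qquad n=|\lambda|,
$$
satisfies $\varphi(\mu)=\sum_{\lambda\searrow\mu}\varkappa(\mu,\lambda)\varphi(\lambda)$. It defines the $\varkappa$-central measure of the pair, under which the random path visits $\lambda$ with probability $\dim_\varkappa\lambda\cdot\varphi(\lambda)$ (see [OR, §1]). Equivalent pairs give the same measure.

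**Corollary 5.1.1.** *A homogeneous function $\varkappa$ belongs to two dual pairs with non-proportional $\varkappa'$ if and only if, up to a factor $h(\lambda)/h(\mu)$ and transposition, it is the multiplicity function of a Jack graph or of the Kingman graph.*

*Proof.* By Theorem 0.2, it suffices to show that a given $R$ admits at most one positive solution with $r=1$ and $\sigma=0$. These solutions form a convex set on which $K$ and $v$ are affine functions. By Proposition 3.1.1, $K=v^2$ on this set, so $v$ is constant. Now apply (2.1.2) and Theorem 1.4.1. ∎

### 5.2. The identity for an arbitrary box

Every pair in Theorem 0.1 yields an identity of the kind studied in [OR].

**Corollary 5.2.1.** *Let $b$ be given by (0.4) or (0.5), and let $x=(i,j)$ be any box. Then*
$$
\sum_{\mu:\ x\text{ addable}}\frac{\dim_{\varkappa_b}\mu\cdot\varkappa_b(\mu,\mu+x)\cdot\dim_{\varkappa'_b}(\mu+x)}{(|\mu|+1)!}=1 .
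$$

*Proof.* The term indexed by $\mu$ is the probability that the random path uses the edge $\mu\nearrow\mu+x$. So the sum is the probability that $x$ is ever filled, as in [OR, Theorem 1.8.3].

Diagrams not containing $x$ have a bounded number of corners, and $b$ lies between two positive constants. Since the products (0.3) telescope, both multiplicities are bounded on the edges between such diagrams. The number of paths of length $n$ through these diagrams is at most exponential in $n$. Hence the probability that $x$ is still empty after $n$ steps is at most $C^n/n!$, which tends to zero. ∎
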